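# Locally Repairable Convertible Codes under Random Failures: A Square-Root Law and the Cost of Added Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the access cost of converting locally repairable codes (LRCs) whose probability of data loss must be within $\varepsilon$ of the smallest possible, at every failure rate. The locality and the two code rates are fixed, and the length $n$ grows. Merging maximally recoverable codes then costs $\Theta(n)$ accesses. We show that any merge, split or regrouping that does not lower the rate needs only $O(\sqrt{n\ln(1/\varepsilon)})$ accesses, with no extra storage. If the rate rises, we determine the optimal leading constant of the read cost. If the rate is unchanged, we prove that this order is optimal and attain it with a single tail-biting encoder, whose codewords can be cut and joined between any two blocks. If the rate falls, we give a single-letter formula for the fraction of symbols that must be read. The lower bounds hold for nonlinear codes over any alphabet, and the constructions are linear and systematic.

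## I. Introduction

Distributed storage systems protect data with erasure codes. In an LRC, a few lost symbols can be rebuilt inside a small group [1], [2]. For given groups, the most reliable LRCs are the maximally recoverable (MR) codes [3], [4], which correct every pattern that the groups permit. Without locality, these are the maximum distance separable (MDS) codes.

Device failure rates drift over time, and much space can be saved by retuning the code [5]. Maturana and Rashmi [6] introduced *convertible codes* to do this without re-encoding all the data. The *access cost* of a conversion counts the symbols read and written. For linear MDS codes it is known in the merge, split and general regimes [6], [7], and [8] treats unequal codes.

Kong [9] obtained bounds and optimal constructions for merging LRCs. Ge, Cai and Tang [10] and Shi, Fang and Gao [11] extended them to $(r,\delta)$-locality, and [10] gave optimal merges of MR codes. More recent work bounds the cost of merging arbitrary linear codes [12] and nonlinear codes [13], and studies conversion bandwidth [14]–[16].

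The conversions in [6], [9]–[11] are cheap only when the final code has few global parities. At a fixed rate, changing the dimension of a linear MDS code requires reading a constant fraction of the data. Increasing its number of parities requires reading as many symbols as re-encoding does. These bounds come from worst-case erasure patterns. The purpose of a conversion, however, is to meet a target probability of data loss. This suggests two questions.

**Question 1: What does it cost to change the length of an LRC if its loss probability must stay essentially that of an MR code?**

**Question 2: Under the same requirement, how much must be read to add redundancy?**

We study codes that we call $\varepsilon$-MR (Definition 2). Their loss probability exceeds that of an MR code with the same length, dimension and groups by at most $\varepsilon$, at every failure rate. Theorem 1 answers both questions for these codes, as summarized in Table I. To our knowledge, these are the first conversions with sublinear access cost that merge or split codes of fixed rate while keeping this reliability. The results are also new without locality.

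**Table I.** Minimum read cost at fixed rates, with $L=\ln(1/\varepsilon)$. The constants are defined in Section II-C.

| Rate | Dimensions | Linear MDS codes [6], [7] | $\varepsilon$-MR codes (Theorem 1) |
|---|---|---|---|
| rises | $k_F\mid k_I$, $k_F<k_I$ | $\Theta(n)$ | $0$ |
| rises | $k_F\nmid k_I$ | $\Theta(n)$ | $(\Gamma+o(1))\,\sigma_F\sqrt{8g_FL}$ |
| unchanged | $k_F\ne k_I$ | $\Theta(n)$ | $\Theta(\sqrt{nL})$ |
| falls | any | $\Theta(n)$; $t_1k_I$ if $n_F-k_F>n_I-k_I$ | $x^*t_1g_I+O(\sqrt{nL})$ |

Several ingredients have precedents:

- LRCs under random erasures were studied in [17], [18], and sparse parities with a probabilistic guarantee in [19].
- Studholme and Blake [20] observed that random matrices with windows of width about $\sqrt k$ have nearly the rank behaviour of dense ones.
- Tail-biting is classical [21] and was combined with locality in [22].
- Re-encoding part of a message to lower the rate underlies rateless polar codes [23].
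- Dominant-monomial arguments are used for superregular matrices in [24].
- Our lower bounds treat conversion through entropy, as [13] does.

Our results have the following limits. They concern random failures, and the codes we construct do not in general have optimal minimum distance. Their coefficients are chosen at random. For unchanged rate, we determine the order of the cost but not its constant.

Section II gives the definitions and the main theorem. Section III proves the lower bounds. Section IV presents a general construction, and Section V treats changes of rate. Section VI concludes.

## II. Preliminary

We use the following notation and standard facts.

- A code of dimension $k$ over an alphabet of size $q$ is any set of $q^k$ words. We write $X$ for a uniformly random codeword and $X_S$ for its restriction to $S$. Entropies are in base $q$.
- A coordinate set $S$ is *decodable* if $X_S$ determines $X$. An *information set* is a decodable set of size $k$. Its symbols are independent and uniform.
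- For a coordinate set $K$, put $\lambda(K)=I(X_K;X_{K^c})=H(X_K)+H(X_{K^c})-k$.
- In a linear code, symbols are linear forms in the message, and $\operatorname{rank}$ is the dimension of their span.
- *Hoeffding's inequality* [25]. A sum of at most $g$ independent terms in $[0,r]$ exceeds its mean by $z$ or more with probability at most $e^{-2z^2/(gr^2)}$. The same holds for the lower tail, and for sampling without replacement.
- *Bernstein's inequality.* A sum of independent centred terms bounded by $r$, with total variance $v$, has absolute value at least $z$ with probability at most $2e^{-z^2/(2v+2rz/3)}$.
- *Schwartz–Zippel lemma.* A nonzero polynomial of degree at most $k$ vanishes at a uniformly random point over $\mathbb F_q$ with probability at most $k/q$.

### A. Locally Repairable Codes

Let $N=r+\delta-1$. We assume that either $\delta\ge2$ or $r=\delta=1$. The second case means that there is no locality.

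**Definition 1:** An *LRC with $g$ groups* is a code of length $n=gN$ whose coordinates are partitioned into groups of size $N$, such that any $r$ symbols of a group determine that group.

For a coordinate set $S$, define
$$f(S)=\sum_{\text{groups }G}\min\{|S\cap G|,r\}.$$
Then $H(X_S)\le f(S)$, so every decodable set satisfies $f(S)\ge k$. The code is *MR* if every set with $f(S)\ge k$ is decodable. We always assume $0<\kappa<r$, where $\kappa=k/g$.

To treat all failure rates at once, give the coordinates independent *arrival times*, uniform on $[0,1]$. Let $S_\tau$ be the set of coordinates that have arrived by time $\tau$. It is distributed as the set of survivors when symbols fail independently with probability $1-\tau$.

Let $B_\tau$ consist of the members of $S_\tau$ that are among the first $r$ arrivals in their group. These sets increase with $\tau$, and $|B_\tau|=f(S_\tau)$. Let $T$ be the first time at which $|B_\tau|=k$. We call $B=B_T$ the *greedy set*.

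**Definition 2:** An LRC is *$\varepsilon$-MR* if its greedy set is an information set with probability at least $1-\varepsilon$.

An MR code is $0$-MR. Put
$$\operatorname{loss}(\tau)=\Pr\{S_\tau\text{ is not decodable}\},\qquad \operatorname{loss}^*(\tau)=\Pr\{f(S_\tau)<k\}.$$
Every LRC satisfies $\operatorname{loss}\ge\operatorname{loss}^*$, with equality for MR codes.

**Lemma 1:** An $\varepsilon$-MR code satisfies $\operatorname{loss}(\tau)\le\operatorname{loss}^*(\tau)+\varepsilon$ for all $\tau$. Conversely, a code satisfying these inequalities is $(n+1)\varepsilon$-MR.

*Proof:* If $f(S_\tau)\ge k$, then $B\subseteq S_\tau$. This gives the first claim.

Now suppose that $B$ is not an information set, an event that depends only on the order of arrival. Since $X_B$ determines $X_{S_T}$, the set $S_T$ is not decodable. We have $S_\tau=S_T$ from time $T$ until the next arrival, or until time $1$. Given the order, this interval has expected length $1/(n+1)$. Integrating $\operatorname{loss}-\operatorname{loss}^*$ over $[0,1]$ gives the converse. ∎

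The factor $n+1$ will not affect our asymptotic results.

For integers $0\le x\le N$ and $0<\tau<1$, define
$$\psi(x,\tau)=\mathbb E\min\{r,\;x+\operatorname{Bin}(N-x,\tau)\},$$
and interpolate linearly in $x$. We have
$$\psi(x+1,\tau)-\psi(x,\tau)=(1-\tau)\Pr\{x+\operatorname{Bin}(N-x-1,\tau)<r\}.$$
Hence $\psi$ is concave in $x$, with positive slopes on $[0,r]$. Also $\psi(0,\tau)$ increases from $0$ to $r$ with positive derivative. Define the *threshold* $\tau^*$ and the number $\sigma>0$ by
$$\psi(0,\tau^*)=\kappa,\qquad \sigma^2=\operatorname{Var}\min\{r,\operatorname{Bin}(N,\tau^*)\}.\tag{1}$$

For a set $A$ of groups, $|A|$ is the number of groups, and $S\cap A$ is the set of coordinates of $S$ lying in them.

**Lemma 2:** Fix $r,\delta,\kappa$.

1. For any set $A$ of groups, each tail of $|B\cap A|-\kappa|A|$ beyond $z$ has probability at most $e^{-2z^2/(gr^2)}$.
2. There is $c>0$ such that $\Pr\{|T-\tau^*|>\eta\}\le2e^{-c\eta^2n}$ for all $0<\eta<c$.
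3. As $n\to\infty$, a set $J$ of bounded size with at most $r$ coordinates in each group lies in $B$ with probability bounded away from zero.
4. In an $\varepsilon$-MR code, $H(X_K)\ge(k/n-\varepsilon)|K|$ for every coordinate set $K$.

*Proof:* 1) The counts $|B\cap G|$ are exchangeable and sum to $k$. Condition on their multiset and apply Hoeffding's inequality without replacement.

2) Apply Hoeffding's inequality to $f(S_{\tau^*\pm\eta})$, whose means are $k\pm\Theta(\eta n)$.

3) With probability bounded away from zero, $J$ arrives before time $\tau^*/2$ and the other coordinates of its groups arrive later. By 2), $T\ge\tau^*/2$ with probability $1-o(1)$.

4) If $B$ is an information set, then $H(X_K)\ge|B\cap K|$. By symmetry, each coordinate lies in $B$ with probability $k/n$. Take expectations. ∎

### B. Convertible Codes

We use the model of [8], [10], without assuming linearity.

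**Definition 3:** A *conversion* from $t_1$ initial codes to $t_2$ final codes is a bijection between their Cartesian products of the following form.

- Final codeword $j$ contains a set $U_{ij}$ of *unchanged* symbols of initial codeword $i$. For each $i$, these sets are disjoint.
- A set $D_i$ of symbols of initial codeword $i$ is *read*.
- The remaining symbols $W_j$ of final codeword $j$ are *written*. They are functions of the read symbols.

The read cost is $\rho_r=\sum_i|D_i|$, and the write cost is $\rho_w=\sum_j|W_j|$. Initial symbols that lie in no $U_{ij}$ are *discarded*.

As in [10], the codes on one side have equal parameters but need not be equal. We take the initial codewords independent and uniform. By bijectivity, the final codewords are then independent and uniform too.

### C. Parameters and Main Theorem

Fix $r,\delta$ and positive integers $a,b_I,b_F,\mu_I,\mu_F,t_1,t_2$ with $t_1\mu_I=t_2\mu_F$. For $\bullet\in\{I,F\}$, the codes on side $\bullet$ have
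$$g_\bullet=(a+b_\bullet)\mu_\bullet\nu\ \text{ groups},\qquad k_\bullet=ar\mu_\bullet\nu,\qquad n_\bullet=Ng_\bullet,$$
where $\nu\to\infty$. This covers every pair of rational rates in $(0,r/N)$ and every rational ratio of dimensions. Write $n=n_F$ and $L=\ln(1/\varepsilon)$, and assume
$$L/\ln n\to\infty,\qquad L/n\to0.\tag{2}$$
Implied constants depend only on the fixed parameters.

Let $\kappa_\bullet=k_\bullet/g_\bullet$, and let $\tau_F,\sigma_F$ be given by (1) with $\kappa=\kappa_F$. If $b_F>b_I$, let $x^*\in(0,r)$ be the solution of
$$\psi(x^*,\tau_F)=\kappa_I.\tag{3}$$
Finally, define
$$\Gamma=\min\Big\{\sum_{i,j}\sqrt{\alpha_{ij}(1-\alpha_{ij})}\ :\ \alpha_{ij}\ge0,\ \sum_{i=1}^{t_1}\alpha_{ij}=1,\ \sum_{j=1}^{t_2}\alpha_{ij}=\frac{k_I}{k_F}\Big\}.\tag{4}$$
The objective is concave, and a transportation polytope with integer margins has integer vertices. So some minimizer has every $\mu_F\alpha_{ij}$ integral. Note that $\Gamma=0$ exactly when $k_F\mid k_I$.

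**Theorem 1:** Let $\rho_r^*$ be the least read cost of a conversion whose initial and final codes are all $\varepsilon$-MR, over any alphabet.

1. If the rate rises ($b_F<b_I$), then
$$\rho_r^*=(\Gamma+o(1))\,\sigma_F\sqrt{8g_FL}.$$
If moreover $k_F\mid k_I$, then $\rho_r^*=0$ for large $n$.
2. If the rate is unchanged ($b_F=b_I$) and $k_F\ne k_I$, then $\rho_r^*=\Theta(\sqrt{nL})$.
3. If the rate falls ($b_F>b_I$), then
$$\rho_r^*=x^*t_1g_I+O(\sqrt{nL}).$$

The upper bounds are attained by systematic linear codes over any field with $q\ge n^3/\varepsilon$. All data symbols are unchanged, and
$$\rho_w\le\max\{0,\;t_2n_F-t_1n_I\}+O(\sqrt{nL}).$$

The first term of the write cost is the growth in total length, so it is unavoidable.

**Example 1:** Let $r=\delta=1$. A merge of $t$ codewords has $\Gamma=\sqrt{t-1}$. If it raises the rate, then
$$\rho_r^*\sim\sqrt{8(t-1)\,\frac{k_F(n_F-k_F)}{n_F}\,\ln\frac1\varepsilon}.$$
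If the rate falls, then $x^*=1-(1-\kappa_I)/(1-\kappa_F)$. Raising the share of parities from $10\%$ to $12.5\%$ therefore requires reading $20\%$ of the stored symbols. With $k_F\ge k_I$, linear MDS codes require $90\%$.

## III. Lower Bounds on Access Cost

We first show that the two sides of any large cut of an $\varepsilon$-MR code share much information. The reason is that the number of greedy symbols on one side fluctuates, and the code must tolerate this.

**Lemma 3:** Fix $r,\delta,\kappa$ and assume (2). For any sequence of $\varepsilon$-MR codes and coordinate sets $K$ with $|K|/n\to\alpha\in(0,1)$,
$$\lambda(K)\ge(1-o(1))\,\sigma\sqrt{8\alpha(1-\alpha)gL}.$$

*Proof:* Call a group *split* if it meets both $K$ and $K^c$. By passing to subsequences, it suffices to treat two cases.

**Case 1: there are $\Omega(g)$ split groups.** Then $\delta\ge2$. By Lemma 2(3) and $\varepsilon\to0$, some information set contains $r$ coordinates from each of $\Omega(g)$ split groups. These groups are mutually independent, and each has entropy $r$. Any $r$ symbols of such a group determine it, so they are independent and uniform.

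If such a group has $y$ coordinates in $K$, its two parts have mutual information
$$\min\{y,r\}+\min\{N-y,r\}-r\ge1.$$
Summing over the groups gives $\lambda(K)=\Omega(g)$. This suffices because $L=o(g)$.

**Case 2: there are $o(g)$ split groups.** Let $A$ and $A'$ be the sets of groups contained in $K$ and $K^c$, respectively. Then $|A|\sim\alpha g$ and $|A'|\sim(1-\alpha)g$. Fix $\gamma\in(0,1)$, and put
$$z=(1-\gamma)\sigma\sqrt{2\alpha(1-\alpha)gL},\qquad Y_G=|B_{\tau^*}\cap G|.$$
Each $Y_G$ has mean $\kappa$ and variance $\sigma^2$.

We use a standard change of measure. Define a new law $\Pr'$ for the arrival times, under which the groups remain independent. Relative to the old law, group $G$ has density $1+\theta_G(Y_G-\kappa)$, where
$$\theta_G=\frac{z}{|A|\sigma^2}\ \ (G\in A),\qquad \theta_G=-\frac{z}{|A'|\sigma^2}\ \ (G\in A'),$$
and $\theta_G=0$ for split groups. Since $\theta_G=o(1)$, these are probability densities. The mean of $Y_G$ increases by $\theta_G\sigma^2$.

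Using $(1+u)\ln(1+u)=u+u^2/2+O(|u|^3)$, the relative entropy in nats is
$$D(\Pr{}'\,\|\Pr)=\frac{1+o(1)}2\sum_G\theta_G^2\sigma^2=\big((1-\gamma)^2+o(1)\big)L.$$
Let $E$ be the event that $B$ is not an information set. Since $\Pr(E)\le e^{-L}$, the data processing inequality gives $D(\Pr'\|\Pr)\ge\Pr'(E)L-\ln2$. Hence
$$\Pr{}'(E)\le(1-\gamma)^2+o(1).\tag{5}$$

Under the old law, each coordinate lies in $B_{\tau^*}$ with probability $k/n$. Under $\Pr'$, the variables $|B_{\tau^*}\cap K|$ and $|B_{\tau^*}\cap K^c|$ therefore have means
$$\tfrac kn|K|+z\qquad\text{and}\qquad\tfrac kn|K^c|-z.$$
Their variances are $O(n)=o(z^2)$. By (5) and Chebyshev's inequality, there is an outcome in which $B$ is an information set and both variables are within $o(z)$ of their means.

The sets $B$ and $B_{\tau^*}$ are nested. If $B_{\tau^*}\subseteq B$, then $|B\cap K|\ge|B_{\tau^*}\cap K|$. Otherwise $|B\cap K|\ge k-|B_{\tau^*}\cap K^c|$. In both cases,
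$$H(X_K)\ge|B\cap K|\ge\tfrac kn|K|+(1-o(1))z.$$
The same argument applies to $K^c$. Adding the two bounds gives $\lambda(K)\ge(2-o(1))z$, and $\gamma$ was arbitrary. ∎

Next we relate these cuts to the read cost.

**Lemma 4:** Every conversion between $\varepsilon$-MR codes satisfies $\rho_w=O(\rho_r)$ and
$$\rho_r\ge\sum_{i,j}\lambda_j(U_{ij}),$$
where $\lambda_j$ is computed in final code $j$.

*Proof:* The written symbols are functions of the read symbols. So Lemma 2(4) gives $(k_F/n_F-\varepsilon)|W_j|\le\rho_r$, which proves the first claim.

Let $Z_i$ be the symbols read from initial codeword $i$. The part of final codeword $j$ outside $U_{ij}$ is a function of $Z_i$ and the other initial codewords. Those codewords are independent of codeword $i$, so
$$\lambda_j(U_{ij})\le I(X_{U_{ij}};Z_i).$$
For fixed $i$, the variables $X_{U_{ij}}$ belong to different final codewords and are therefore independent. Hence
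$$\sum_jI(X_{U_{ij}};Z_i)\le I\big((X_{U_{ij}})_j;Z_i\big)\le|D_i|.$$
Now sum over $i$. ∎

**Theorem 2:** Every conversion between $\varepsilon$-MR codes satisfies the following.

1. $\rho_r\ge(\Gamma-o(1))\,\sigma_F\sqrt{8g_FL}$.
2. If $b_F=b_I$ and $k_F\ne k_I$, then $\rho_r=\Omega(\sqrt{nL})$.
3. If $b_F>b_I$, then $\rho_r\ge x^*t_1g_I-O(\sqrt n)$.

*Proof:* 1) It suffices to consider subsequences on which $\rho_r=o(n)$ and each $|U_{ij}|/n_F$ has a limit $\alpha_{ij}$. Lemma 4 gives $\rho_w=o(n)$, so $\sum_i\alpha_{ij}=1$.

By independence, $\sum_jH(X_{U_{ij}})\le k_I$. Lemma 2(4) then gives $\sum_j\alpha_{ij}\le k_I/k_F$. Summing over $i$ shows that all these inequalities are equalities. Thus $(\alpha_{ij})$ is feasible in (4). Apply Lemma 3 to each term of Lemma 4 with $0<\alpha_{ij}<1$.

2) By 1), we may assume that $k_F$ is a proper divisor of $k_I$. Suppose that $\rho_r=o(\sqrt{nL})$ on a subsequence. Define $\alpha_{ij}$ as above, and choose $i,j$ with $\alpha_{ij}>0$. Then
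$$|U_{ij}|/n_I\to\alpha_{ij}k_F/k_I\in(0,1).$$
In initial codeword $i$, the symbols in $U_{ij}$ are independent of all the other unchanged symbols. Hence $\lambda(U_{ij})$, computed in the initial code, is at most the number of discarded symbols. The total length is unchanged, so this number equals $\rho_w=O(\rho_r)$. This contradicts Lemma 3.

3) Give arrival times to all final symbols and all discarded symbols. Put $\tau=\tau_F+C/\sqrt n$ for a large constant $C$. By Lemma 2(2), with probability at least $1/2$ every final codeword is decodable from the symbols that have arrived by time $\tau$.

Let $S$ be the set of initial symbols that are read or have arrived. These determine every final symbol that has arrived. On the event above, they therefore determine all the initial codewords, and so $f(S)\ge t_1k_I$. Since $f(S)$ has variance $O(n)$,
$$\mathbb Ef(S)\ge t_1k_I-O(\sqrt n).$$

Let $x_G$ be the number of read symbols in initial group $G$, and let $\bar x=\rho_r/(t_1g_I)$. By concavity,
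$$\mathbb Ef(S)=\sum_G\psi(x_G,\tau)\le t_1g_I\,\psi(\bar x,\tau).$$
As $\psi$ is Lipschitz in $\tau$, we obtain $\psi(\bar x,\tau_F)\ge\kappa_I-O(n^{-1/2})$. By (3) and the positivity of the slopes, $\bar x\ge x^*-O(n^{-1/2})$. ∎

**Corollary 1:** If $k_F\nmid k_I$, or if $b_F=b_I$ and $k_F\ne k_I$, then every conversion between MR codes reads $\Omega(n)$ symbols.

*Proof:* Otherwise $\rho_r=o(n)$ on a subsequence. Choose $L$ satisfying (2) with $\rho_r=o(\sqrt{nL})$. An MR code is $\varepsilon$-MR, so this contradicts Theorem 2. ∎

**Remark 1:** The locality has to be essentially preserved for sublinear cost. Suppose that the two sides have fixed localities $(r_I,\delta_I)$ and $(r_F,\delta_F)$ with $\delta_F\ge2$, and that some final group consists entirely of unchanged symbols.

Any set $J$ of $r_F+1$ of these symbols has entropy at most $r_F$. By Lemma 2(3) for the initial codes, $J$ must contain $r_I+1$ symbols of one initial group. By Lemma 2(3) for the final code, every proper subset of $J$ is independent and uniform, so these $r_I+1$ symbols are all of $J$. Hence $r_F=r_I$, and the final group lies inside an initial group.

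If $r_F\ne r_I$ or $\delta_F>\delta_I$, every final group therefore contains a written symbol. The first claim of Lemma 4 then gives $\rho_r=\Omega(n)$.

## IV. A General Construction of Convertible LRCs

We now give one encoder that serves all lengths up to a prescribed limit. Fix a systematic $[N,r]$ MDS code over $\mathbb F_q$, where $q\ge N$. Each group is the encoding of $r$ *outer symbols* by this code. In a *data group*, the outer symbols are message symbols. In a *parity group*, they are linear forms in the message.

**Construction 1:** Fix positive integers $a,b,w$ and matrices $M_{-w},\dots,M_w\in\mathbb F_q^{br\times ar}$. The code $\mathcal C_m$ has $m$ *blocks*, arranged in a cycle and indexed by $\mathbb Z_m$. Block $y$ has $a$ data groups holding $u_y\in\mathbb F_q^{ar}$, and $b$ parity groups holding
$$v_y=\sum_{e=-w}^{w}M_e\,u_{y+e}.\tag{6}$$
Thus $\mathcal C_m$ has $g=(a+b)m$ groups and dimension $k=arm$.

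For a cyclic interval $V$ of blocks, let $V^+$ be $V$ extended by $w$ blocks on each side. Let $A(V)$ consist of the data groups of $V$ and the parity groups of $V^+$. Call a coordinate set $S$ *balanced* if $f(S)\ge k$ and
$$f(S\cap A(V))\ge ar|V|\quad\text{whenever }|V|+2w<m.\tag{7}$$

**Lemma 5:** If $S$ is balanced and the matrices $M_e$ are uniformly random, then $S$ is decodable with probability at least $1-k/q$.

*Proof:* **Step 1: a matching.** In a data group $G$, the symbols of $S$ leave $r-f(S\cap G)$ unknowns. In a parity group $G$, they supply $f(S\cap G)$ independent forms in its outer symbols, which we call equations. Join each unknown to all equations within cyclic distance $w$ of its block.

Condition (7) says that $V$ has no more unknowns than $V^+$ has equations. The condition $f(S)\ge k$ says the same for the whole cycle. The $w$-neighbourhood of any set of blocks is either the whole cycle or a disjoint union of proper intervals $V^+$, where the intervals $V$ cover the set. By Hall's theorem, all unknowns can be matched to distinct equations.

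Keep only the matched equations. The system for the unknowns then has a square matrix $PMQ$. Here $M$ is the matrix of (6), and $P,Q$ are block diagonal with respect to the groups. The blocks of $P$ have full row rank, and those of $Q$ have full column rank.

The determinant has degree at most $k$ in the entries of the $M_e$. By the Schwartz–Zippel lemma, it suffices to show that it is a nonzero polynomial. This needs an argument, because the same entries recur in every block.

**Step 2: a substitution.** Unroll the cycle. Index the outer parity symbols by $i\in\mathbb Z$, in block $\lfloor i/(br)\rfloor$, and the data symbols by $j\in\mathbb Z$, in block $\lfloor j/(ar)\rfloor$. Call $(i,j)$ *admissible* if their blocks differ by at most $w$. For an admissible pair, set the corresponding coefficient in (6) to
$$\xi^{\,d(i,j)^2}\,\zeta^{\,d(i,j)}\,\omega^{(i\bmod r)+(j\bmod r)},\qquad d(i,j)=ai-bj,$$
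where $\xi,\zeta,\omega$ are indeterminates. This expression is invariant under $(i,j)\mapsto(i+br,j+ar)$. It therefore defines matrices $M_e$ over $\mathbb F_q(\xi,\zeta,\omega)$.

The powers of $\omega$ only scale the rows and columns of $M$. Expand $\det(PMQ)$ by the Cauchy–Binet formula. A nonzero maximal minor of $P$ or $Q$ selects a basis in each group. The weights $0,\dots,r-1$ within a group are distinct, so the basis of least weight is unique.

The coefficient of the least possible power of $\omega$ is thus a nonzero constant times one minor of $M|_{\omega=1}$. Let its rows and columns be $I_0$ and $J_0$. In each block, $I_0$ has as many members as there are kept equations, and $J_0$ has as many as there are unknowns.

**Step 3: a monomial that does not cancel.** Let $\tilde I,\tilde J\subseteq\mathbb Z$ be the periodic extensions of $I_0,J_0$. The terms of the minor correspond to the bijections $\pi:\tilde I\to\tilde J$ that use only admissible pairs and satisfy $\pi(i+brm)=\pi(i)+arm$. There are finitely many, and Step 1 provides at least one. The term of $\pi$ is
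$$\pm\,\xi^{\sum d(i,\pi(i))^2}\,\zeta^{\sum d(i,\pi(i))},$$
with both sums taken over one period.

Fix an exponent of $\zeta$ that occurs. Among the corresponding bijections, choose $\pi$ with the least exponent of $\xi$. Suppose that $i<i'$ and $\pi(i)>\pi(i')$. Then $i\not\equiv i'\pmod{brm}$, so we may exchange their images in every period. The new pairs are admissible, and the exponent of $\zeta$ is unchanged. The exponent of $\xi$ drops by
$$2ab\,(i'-i)\big(\pi(i)-\pi(i')\big)>0,$$
a contradiction. Hence $\pi$ is increasing.

Of two distinct increasing bijections $\tilde I\to\tilde J$, one is larger everywhere, so their exponents of $\zeta$ differ. The minimizer is therefore unique, and its monomial has coefficient $\pm1$. ∎

**Lemma 6:** The greedy set of $\mathcal C_m$ is balanced with probability at least $1-m^2e^{-2w^2/g}$.

*Proof:* Always $f(B)=k$. Here $\kappa=ar/(a+b)$, so
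$$\kappa|A(V)|=ar|V|+2bw\kappa\ge ar|V|+rw.\tag{8}$$
Apply Lemma 2(1) with $z=rw$ to each of the at most $m^2$ intervals. ∎

A *regrouping* rearranges the blocks of some codewords into new cycles. The link from a block to its successor is *new* if that successor has changed. For example, joining two cycles, or cutting one cycle into two, creates two new links.

**Theorem 3:** Let $m_0\ge1$ and $0<\varepsilon<1$, and suppose that
$$w=\Big\lceil\sqrt{\tfrac12(a+b)m_0\ln(2m_0^2/\varepsilon)}\,\Big\rceil,\qquad q\ge\max\{N,\;2arm_0^2/\varepsilon\}.$$
Then there are matrices $M_e$ for which all of $\mathcal C_1,\dots,\mathcal C_{m_0}$ are $\varepsilon$-MR. Any regrouping with $s$ new links can be performed with
$$\rho_r\le4arws,\qquad\rho_w\le2bNws.$$

*Proof:* **Reliability.** By Lemma 6, each greedy set is unbalanced with probability at most $\varepsilon/2$. Sum, over $m\le m_0$, the probability that the greedy set is balanced but not decodable. By Lemma 5, the average of this sum over the matrices is at most $arm_0^2/q\le\varepsilon/2$. Choose matrices for which the sum is at most its average.

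**Access cost.** The vector $v_y$ is computed by following $w$ links in each direction from $y$. It is unchanged unless one of these links is new. A given link is followed from at most $2w$ blocks, and their parities involve at most $4w$ data vectors. Read those vectors and rewrite those parity groups. ∎

To convert $t_1$ cycles of $\mu_I\nu$ blocks into $t_2$ cycles of $\mu_F\nu$ blocks, list all blocks in order and cut the list again. This creates at most $t_1+t_2$ new links. Since $w=O(\sqrt{nL})$, Theorems 2 and 3 prove **Theorem 1(2)**.

**Remark 2:** The final lengths and the cut positions need not be known when the data are first encoded. The output consists of codewords of the same family. Conversions can therefore be repeated any number of times, with the same bounds on cost and reliability.

## V. Constructions That Change the Rate

Let $R$ be a set of linear forms in the message of a linear LRC. To *extend the code from $R$* is to append parity groups whose outer symbols are independent, uniformly random combinations of $R$.

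**Lemma 7:** Let $S$ be a fixed set of coordinates of the extended code, and let $S^0$ be its part in the old code. If $\operatorname{rank}(S^0\cup R)=k$, then with probability at least $1-k/q$,
$$\operatorname{rank}(S)=\min\{k,\ \operatorname{rank}(S^0)+f(S\setminus S^0)\}.$$

*Proof:* The local code is MDS, so $S\setminus S^0$ is spanned by $f(S\setminus S^0)$ independent uniform combinations of $R$. Modulo the span of $S^0$, these are independent uniform vectors in a space of dimension $k-\operatorname{rank}(S^0)$. Apply the Schwartz–Zippel lemma to a maximal minor. ∎

A *random systematic code* consists of data groups, extended from all message symbols. By Lemma 7, any fixed set $S$ in such a code satisfies
$$\operatorname{rank}(S)=\min\{k,f(S)\}\tag{9}$$
with probability at least $1-k/q$.

In Subsections A and B we take $q\ge n^3/\varepsilon$, so $k/q=o(\varepsilon)$. We show that each greedy set fails with probability $o(\varepsilon)$, over both the arrival times and the coefficients. The number of codes is bounded, so some choice of coefficients makes all of them $\varepsilon$-MR.

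### A. Raising the Rate

We need a concentration bound whose constant matches Lemma 3.

**Lemma 8:** Assume (2) and fix $\gamma>0$. If $A$ is a set of groups with $|A|/g\to\alpha\in(0,1)$, then with probability $1-o(\varepsilon)$,
$$\big||B\cap A|-\kappa|A|\big|\le(1+\gamma)\,\sigma\sqrt{2\alpha(1-\alpha)gL}.$$

*Proof:* Put $\Lambda(\tau)=|B_\tau\cap A|-\frac{|A|}g|B_\tau|$. We must bound $|\Lambda(T)|$. Let $\eta=(L/n)^{1/4}$. By Lemma 2(2), $|T-\tau^*|\le\eta$ with probability $1-o(\varepsilon)$.

For fixed $\tau$, the variable $\Lambda(\tau)$ has mean zero and is a sum of independent bounded terms, one per group. Uniformly for $|\tau-\tau^*|\le2\eta$, its variance is $(1+o(1))\alpha(1-\alpha)g\sigma^2$. Since $L=o(n)$, Bernstein's inequality gives, for large $n$,
$$\Pr\Big\{|\Lambda(\tau)|>(1+\tfrac\gamma2)\,\sigma\sqrt{2\alpha(1-\alpha)gL}\Big\}\le\varepsilon^{1+\gamma/2}.$$
By (2), a union bound over the multiples of $1/n$ in this range has total probability $o(\varepsilon)$.

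The probability that some interval between consecutive multiples contains at least $L$ arrivals is at most $n/\lceil L\rceil!=o(\varepsilon)$. Each arrival changes $\Lambda$ by at most $1$, and $L=o(\sqrt{nL})$. The claim follows. ∎

**Construction 2:** Let $b_F<b_I$ and fix $\gamma>0$. Take a minimizer $(\alpha_{ij})$ of (4) with every $\mu_F\alpha_{ij}$ integral. Divide the message of initial codeword $i$ into *pieces* of dimensions $k_{ij}=\alpha_{ij}k_F$, omitting empty ones. Put
$$z_{ij}=(1+\gamma)\,\sigma_F\sqrt{2\alpha_{ij}(1-\alpha_{ij})g_FL}.$$

- Encode piece $(i,j)$ with a random systematic code. It has $\alpha_{ij}g_F-\lceil z_{ij}/\kappa_F\rceil$ *kept* groups, which include its data groups. If $\alpha_{ij}<1$, it also has $\lceil2z_{ij}/r\rceil+1$ *auxiliary* parity groups.
- Initial code $i$ is the product of its piece codes, extended from all its message symbols to $g_I$ groups.
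- Final code $j$ is the product of the kept parts of the pieces $(i,j)$, extended to $g_F$ groups from the auxiliary symbols of these pieces.

For large $n$ these group counts are consistent, because $z_{ij}=o(n)$ and $1\le b_F<b_I$.

*Proof of Theorem 1(1):* **The initial codes.** Piece $(i,j)$ has $k_{ij}/\kappa_F+o(n)$ groups, and $\kappa_I<\kappa_F$. By Lemma 2(1), the initial greedy set has at most $k_{ij}$ coordinates in each piece, except with probability $e^{-\Omega(n)}$. By (9), these symbols are independent. By Lemma 7, the whole greedy set has rank $k_I$. The total failure probability is $o(\varepsilon)$.

**The final codes.** If final code $j$ consists of one piece, apply (9). Otherwise, let $B$ be its greedy set and let $A_i$ be the set of kept groups of piece $(i,j)$. We have
$$k_{ij}-z_{ij}-r\le\kappa_F|A_i|\le k_{ij}-z_{ij}.$$
By Lemma 8, with probability $1-o(\varepsilon)$ every piece satisfies
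$$k_{ij}-2z_{ij}-r\le|B\cap A_i|\le k_{ij}.$$
By (9), the set $B\cap A_i$ is then independent, and together with the auxiliary groups it has rank $k_{ij}$. Lemma 7 now gives $\operatorname{rank}(B)=k_F$. Again the total failure probability is $o(\varepsilon)$.

**The access cost.** Only the outer symbols of the auxiliary groups are read. Hence
$$\rho_r\le2\sum_{i,j}z_{ij}+O(1)=(1+\gamma)\,\Gamma\sigma_F\sqrt{8g_FL}+O(1).$$
Only the groups appended to the final codes are written, so $\rho_w=O(\sqrt{nL})$. If $\Gamma=0$, nothing is read or written. As $\gamma$ is arbitrary, Theorem 2(1) completes the proof. ∎

### B. Lowering the Rate

The use of concavity in Theorem 2(3) indicates that the reads should be spread evenly over the groups.

**Construction 3:** Let $b_F>b_I$. For a large constant $C$, put
$$\eta=C\sqrt{L/n},\qquad\tau=\tau_F-\eta,\qquad w=\lceil\eta n\rceil.$$
By (3), we can choose $x=x^*+O(\eta)<r$ with $\psi(x,\tau)\ge\kappa_I+\eta$.

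- The initial code is $\mathcal C_{\mu_I\nu}$ from Construction 1, with $b=b_I$ and random matrices.
- Regroup the codewords into codewords of $\mathcal C_m$, where $m=\mu_F\nu$.
- For $0\le y<m$, choose $x_y=\lfloor(y+1)x\rfloor-\lfloor yx\rfloor$ coordinates in every group of block $y$. Let $R$ be the set of chosen coordinates.
- The final code is $\mathcal C_m$, extended from $R$ to $g_F$ groups.

*Proof of Theorem 1(3):* **The cyclic codes.** For large $C$, Lemmas 5 and 6 show that the greedy sets of $\mathcal C_{\mu_I\nu}$ and $\mathcal C_m$ each fail with probability $o(\varepsilon)$.

**The set $R$ completes the survivors.** Let $S'$ be the union of $R$ and the coordinates of $\mathcal C_m$ that arrive by time $\tau$. Every $x_y$ equals $\lfloor x\rfloor$ or $\lceil x\rceil$. Their sum over any cyclic interval $V$ is within $2$ of $x|V|$. Since $\psi(\cdot,\tau)$ is linear between consecutive integers,
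$$\mathbb Ef(S'\cap A)\ge(\kappa_I+\eta)|A|-O(1)$$
for each set $A=A(V)$ in (7), and for the set $A$ of all groups of $\mathcal C_m$.

For $A=A(V)$, inequality (8) shows that this mean exceeds $ar|V|$ by at least $rw-O(1)$. For the set of all groups, it exceeds $k_F$ by $\Omega(\eta n)$. By Hoeffding's inequality, $S'$ is therefore balanced except with probability
$$(m^2+1)\,e^{-\Omega(\eta^2n)}=o(\varepsilon),$$
provided that $C$ is large. By Lemma 5, $S'$ has rank $k_F$ with probability $1-o(\varepsilon)$.

**The final code.** Let $T$ and $B$ refer to the final code, and let $S^0$ be the part of $S_T$ in $\mathcal C_m$. By Lemma 2(2), $T\ge\tau$ with probability $1-o(\varepsilon)$. In that case $S^0\cup R$ contains $S'$, so it has rank $k_F$.

Moreover, $f(S^0)\le k_F$. So the part of $B$ in $\mathcal C_m$ is contained in the greedy set of $\mathcal C_m$. When the latter is an information set, $\operatorname{rank}(S^0)=f(S^0)$. Lemma 7 now gives
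$$\operatorname{rank}(B)=\operatorname{rank}(S_T)=k_F,$$
with total failure probability $o(\varepsilon)$.

**The access cost.** The regrouping uses $O(w)=O(\sqrt{nL})$ accesses. The extension reads at most
$$t_2|R|\le x\,t_1g_I=x^*t_1g_I+O(\sqrt{nL})$$
symbols and writes $t_2n_F-t_1n_I$ symbols. Theorem 2(3) gives the matching lower bound. ∎

### C. Merging Short Codes

Lemma 7 also applies at small lengths, and to initial codes that were not designed for conversion.

**Corollary 2:** Let the initial code be any linear LRC consisting of data groups and $h_I$ parity groups. For any $t$, $h_F$ and $\tau$, there is a merge of $t$ codewords into a code with $h_F$ parity groups such that $\rho_r\le trh_I$ and
$$\operatorname{loss}_F(\tau)\le\operatorname{loss}_F^*(\tau)+t\operatorname{loss}_I(\tau)+k_F/q.$$

*Proof:* Keep the data groups, and extend from the set $R$ of old outer parity symbols. The surviving data symbols $S^0$ satisfy $\operatorname{rank}(S^0)=f(S^0)$. The set $S^0\cup R$ has rank $k_F$ unless some initial codeword is undecodable even with all its parity groups present. This has probability at most $t\operatorname{loss}_I(\tau)$. Apply Lemma 7 and average over the coefficients. ∎

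**Example 2:** Take four codewords of a $[14,10]$ MDS code over $\mathbb F_{2^{64}}$, with failure probability $p=10^{-3}$. The probability that one of them is lost is about $7.9\times10^{-12}$.

Reading their $16$ parities yields a $[46,40]$ code. By the proof of Corollary 2, its loss probability is at most
$$\binom{46}7p^7+4\binom{10}5p^5+\frac{40}{2^{64}}<1.1\times10^{-12}.$$
A $[44,40]$ MDS code has loss probability above $10^{-9}$. A linear merge into an MDS code with more than four parities must read $40$ symbols [6].

## VI. Conclusion

At fixed rate and locality, the linear cost of merging MR codes is caused by exponentially rare failure patterns. If the loss probability may exceed its minimum by $\varepsilon$, a change of length costs $O(\sqrt{n\ln(1/\varepsilon)})$ accesses. This order is optimal, except for splits that raise the rate, which are free. We determined the leading constant of the read cost when the rate rises, and the exact fraction to be read when it falls.

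Three problems remain open: the leading constant at unchanged rate, the exact linear cost of changing the locality, and an explicit choice of the matrices in Construction 1 over fields of the size in Theorem 3.
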